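# A half-page proof of the weak type estimate for the absolute value mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caspers, Potapov, Sukochev and Zanin proved that $|A|-|B|$ lies in the weak trace class whenever $A,B$ are bounded self-adjoint operators with trace class difference. We give a short, self-contained proof, which also lowers their constant from $34+2560e/\pi\approx 2249$ to $8$. It uses one Lyapunov equation and one trace computation, and it works directly in infinite dimensions. The semifinite and commutator versions follow from the same argument.

## 1. Introduction

For a bounded operator $T$ on a complex Hilbert space, let

$$s_k(T)=\inf\{\|T-F\|:\operatorname{rank}F<k\}\quad(k\ge1),\qquad \|T\|_{1,\infty}=\sup_{k\ge1}k\,s_k(T).$$

The weak trace class $\mathcal L_{1,\infty}$ consists of the operators with $\|T\|_{1,\infty}<\infty$. These are compact, since $s_k(T)\to0$. We write $\mathcal L_1$ for the trace class and $\|\cdot\|_1$ for its norm.

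**Theorem 1.** *If $A,B$ are bounded self-adjoint operators and $A-B\in\mathcal L_1$, then $|A|-|B|\in\mathcal L_{1,\infty}$ and*

$$\big\||A|-|B|\big\|_{1,\infty}\le 8\,\|A-B\|_1 .$$

### Previous results

Davies [6] proved that $A\mapsto|A|$ is Lipschitz in the Schatten $p$-norm for $1<p<\infty$, but not for $p=1$. Kosaki [9] proved a bound from $\mathcal L_1$ into the ideal $\mathcal M_{1,\infty}$, which is larger than $\mathcal L_{1,\infty}$. Nazarov and Peller [10] obtained the weak type bound for all Lipschitz functions when $A-B$ has rank one.

Theorem 1, with the constant $34+2560e/\pi$, is the main result of Caspers, Potapov, Sukochev and Zanin [3, Theorem 1.2]. We know of two routes to it in the literature.

* The proof in [3] quotes the Matsaev–Gohberg–Krein weak type theorem for triangular truncation. It combines this with a factorization of Schur multipliers, Schur's product theorem and the positivity of Cauchy matrices. It also makes three reductions: to matrices, then to matrices with symmetric spectra, and then to matrices with equal spectra.
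* The same authors later proved the estimate for all Lipschitz functions, with an unspecified constant [4]; see also [5]. This route uses transference and Parcet's noncommutative Calderón–Zygmund theorem [11], whose proof has since been simplified [2].

### What is new

Both routes reduce the problem to another weak type theorem. The proof below quotes no such theorem. It uses no triangular truncation, Schur multipliers, singular integrals or finite-dimensional approximation.

The idea is that if $|A|$ and $|B|$ are invertible, then

$$|A|K+K|B|=A-B\quad\Longrightarrow\quad AK+KB=|A|-|B|.$$

So it suffices to estimate $|A|K$ and $K|B|$. We realize these as corners of $Z$ and $Z^*$, where $Z$ is a product of two positive operators and $Z+Z^*$ is positive with trace $2\|A-B\|_1$. The singular values of such a $Z$ can be counted in a few lines.

This reduction and the constant $8$ are the new contributions. The tools are classical. The integral formula for the solution of a Lyapunov equation can be found in [1, §VII.2]. The function $z/(s+z)$ in Lemma 2 comes from a standard proof of Kolmogorov's theorem on conjugate functions. Randrianantoanina [12] and Dodds, Dodds, de Pagter and Sukochev [7, Theorem 1.4] adapted that proof to triangular operators. In Lemma 2, similarity to a positive operator takes the place of triangularity.

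## 2. The proof

We use three standard consequences of the definition of $s_k$.

* Each $s_k$ is continuous in the operator norm.
* Taking adjoints or multiplying by contractions does not increase $s_k$. In particular, neither does passing to a corner of a block matrix.
* We have $s_{2k-1}(S+T)\le s_k(S)+s_k(T)$, and hence $\|S+T\|_{1,\infty}\le2\|S\|_{1,\infty}+2\|T\|_{1,\infty}$.

**Lemma 2.** *If $Z\in\mathcal L_1$ is similar to a positive operator and $Z+Z^*\ge0$, then $\|Z\|_{1,\infty}\le\operatorname{Tr}(Z+Z^*)$.*

*Proof.* Fix $k$ with $s:=s_k(Z)>0$, and let $Z$ be similar to $P\ge0$. Then $s+Z$ is invertible, and $W=Z(s+Z)^{-1}$ satisfies

$$\operatorname{Tr}W=\operatorname{Tr}\big(P(s+P)^{-1}\big)\le s^{-1}\operatorname{Tr}P=s^{-1}\operatorname{Tr}Z .$$

Every vector has the form $y=sx+Zx$. Then $Wy=Zx$, so

$$\langle (W+W^*)y,y\rangle=s\langle (Z+Z^*)x,x\rangle+2\|Zx\|^2=\|y\|^2+\|Zx\|^2-s^2\|x\|^2. \tag{1}$$

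The first equality shows that $W+W^*\ge0$. On the span $E$ of the first $k$ eigenvectors of $|Z|$ we have $\|Zx\|\ge s\|x\|$. So the second equality gives $\langle (W+W^*)y,y\rangle\ge\|y\|^2$ on the $k$-dimensional space $(s+Z)E$. Therefore

$$k\le\operatorname{Tr}(W+W^*)\le s^{-1}\operatorname{Tr}(Z+Z^*).\qquad\square$$

*Proof of Theorem 1.* Fix $\varepsilon>0$. Put $D=A-B$, $a=(A^2+\varepsilon^2)^{1/2}$, $b=(B^2+\varepsilon^2)^{1/2}$, and

$$R=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad M=\begin{pmatrix}|D|&D\\D&|D|\end{pmatrix},\qquad Y=\int_0^\infty e^{-tR}Me^{-tR}\,dt .$$

Here $R\ge\varepsilon$, and $M\ge0$ because it is unitarily equivalent to $(|D|+D)\oplus(|D|-D)$. So the integral converges in $\mathcal L_1$ and $Y\ge0$. Integrating the derivative of $e^{-tR}Me^{-tR}$ gives $RY+YR=M$.

Thus $Z=RY$ satisfies $Z+Z^*=M\ge0$, and it is similar to $R^{1/2}YR^{1/2}\ge0$. By Lemma 2,

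$$\|Z\|_{1,\infty}\le\operatorname{Tr}M=2\|D\|_1 .$$

Let $K=\int_0^\infty e^{-ta}De^{-tb}\,dt$ be the upper right corner of $Y$, and let $X=a-b$. We have

$$AD+DB=A^2-B^2=a^2-b^2=aX+Xb. \tag{2}$$

Since $A$ commutes with $a$ and $B$ commutes with $b$, it follows that

$$AK+KB=\int_0^\infty e^{-ta}(aX+Xb)e^{-tb}\,dt=\Big[-e^{-ta}Xe^{-tb}\Big]_0^\infty=X .$$

Now $aK$ and $Kb$ are the upper right corners of $Z$ and $Z^*$, while $Aa^{-1}$ and $b^{-1}B$ are contractions. Hence

$$\|X\|_{1,\infty}\le2\|AK\|_{1,\infty}+2\|KB\|_{1,\infty}\le4\|Z\|_{1,\infty}\le8\|D\|_1 .$$

As $\varepsilon\to0$, $X\to|A|-|B|$ in operator norm, so each inequality $k\,s_k(X)\le 8\|D\|_1$ passes to the limit. $\square$

## 3. Semifinite algebras, commutators and compact operators

The proof of the main theorem is complete. This section shows that the same argument gives the companion results [3, Theorems 4.3, 5.8 and 6.1], without the reduction to factors used there.

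Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For a $\tau$-measurable operator $T$ with generalized singular numbers $\mu_t(T)$, put

$$\|T\|_{1,\infty}=\sup_{t>0}t\,\mu_t(T)=\sup_{s>0}s\,\tau\big(1_{(s,\infty)}(|T|)\big).$$

The three facts listed at the start of Section 2 have the usual analogues for $\mu_t$ [8, Lemma 2.5]. For unbounded operators we use two more standard facts. The algebraic operations are continuous in measure, and $\mu_t(T)\le\liminf_n\mu_t(T_n)$ whenever $T_n\to T$ in measure [8, Lemma 3.4].

**Theorem 3.** *Let $A,B$ be self-adjoint and $\tau$-measurable, let $C\in\mathcal M$, and suppose that $AC-CB\in L_1(\mathcal M,\tau)$. Then*

$$\big\||A|C-C|B|\big\|_{1,\infty}\le8\,\|AC-CB\|_1 .$$

*If $A=B$, then $C$ may also be any self-adjoint $\tau$-measurable operator.*

Taking $C=1$ gives the semifinite version of Theorem 1. Taking $A=B$ gives the commutator estimate.

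*Proof.* **The lemma.** Lemma 2 holds with $\tau$ in place of $\operatorname{Tr}$, for $Z\in\mathcal M\cap L_1$ similar within $\mathcal M$ to a positive operator. Only the dimension count changes. Given $s>0$, let $e=1_{(s,\infty)}(|Z|)$, and let $p$ be the range projection of $(s+Z)e$. Since $s+Z$ is invertible, the polar decomposition shows that $p$ is equivalent to $e$. By (1), $W+W^*\ge0$ and $p(W+W^*)p\ge p$. Therefore

$$\tau(e)=\tau(p)\le\tau(W+W^*)\le s^{-1}\tau(Z+Z^*).$$

**Bounded operators.** Let $A,B,C\in\mathcal M$. Put $D=AC-CB$, with polar decomposition $D=U|D|$. Repeat the proof of Theorem 1 in $(M_2(\mathcal M),\operatorname{Tr}\otimes\tau)$ with

$$X=aC-Cb,\qquad M=\begin{pmatrix}|D^*|&D\\D^*&|D|\end{pmatrix}=\begin{pmatrix}U\\1\end{pmatrix}|D|\begin{pmatrix}U^*&1\end{pmatrix}.$$

Again $M$ is positive with trace $2\|D\|_1$. The integral defining $Y$ converges both in operator norm and in $L_1$. Identity (2) becomes

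$$AD+DB=A^2C-CB^2=a^2C-Cb^2=aX+Xb.$$

The rest is unchanged, and $X\to|A|C-C|B|$ in norm as $\varepsilon\to0$.

**Unbounded operators.** Consider the bounded real functions

$$g_n(x)=\frac{x}{1+x^2/n^2}=\frac12\sum_{\pm}\frac{x}{1\pm ix/n}.$$

For every $\tau$-measurable $C$ we have

$$g_n(A)C-Cg_n(B)=\frac12\sum_\pm(1\pm iA/n)^{-1}(AC-CB)(1\pm iB/n)^{-1},$$

and hence

$$\|g_n(A)C-Cg_n(B)\|_1\le\|AC-CB\|_1. \tag{3}$$

Also $g_n(x)\to x$ uniformly on bounded sets. So $g_n(T)\to T$ and $|g_n(T)|\to|T|$ in measure for every self-adjoint $\tau$-measurable $T$.

For the first assertion, apply the bounded case to $g_n(A),g_n(B),C$, use (3), and let $n\to\infty$. For the second, (3) with $(C,C,A)$ in place of $(A,B,C)$ gives $\|[A,g_n(C)]\|_1\le\|[A,C]\|_1$. Apply the first assertion to $A,A,g_n(C)$ and let $n\to\infty$. $\square$

**Corollary 4.** *In Theorem 1, suppose that $A$ has an orthonormal basis of eigenvectors, as it does when $A$ is compact. Then $k\,s_k(|A|-|B|)\to0$.*

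*Proof.* Let $P$ be the projection onto the span of $r$ of the basis vectors. Then $C=1-P$ commutes with $A$, so Theorem 3 gives

$$\big\|(1-P)(|A|-|B|)\big\|_{1,\infty}\le8\|(1-P)(A-B)\|_1.$$

Since $s_{k+r}(T)\le s_k((1-P)T)$ for every $T$, the right side also bounds $\limsup_k k\,s_k(|A|-|B|)$. It tends to $0$ as $P\uparrow1$. $\square$
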